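# Covert Cycle Stealing: Optimal Insertion Policies and Fundamental Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how many jobs an unauthorized user, Alice, can run on a single-server queue without being detected by its owner, Willie, who monitors his own jobs for $n$ busy periods. Jiang, Nain, and Towsley analyzed particular insertion policies. They asked whether Alice can exceed $O(\sqrt n)$ jobs when a certain Fisher information is finite, and what her maximum throughput is when it is infinite. We address both questions over all causal policies. We first prove that $O(\sqrt n)$ is an upper bound whenever Willie's service time has finite variance. The bound fails for power-law tails of index $\beta\le2$, where the optimal throughput has order $n^{1/\beta}$ for $\beta<2$ and, under a mild moment condition, $\sqrt{n\log n}$ for $\beta=2$. We then express the optimal order through a truncated Fisher information. This formula covers all log-concave and all phase-type service laws for Willie, with an arbitrary finite-mean law for Alice. Finally, for exponential service times, we obtain the exact leading constant whenever Alice's jobs are on average at least as long as Willie's.

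**Keywords:** Covert queueing, cycle stealing, square-root law, adaptive adversary, heavy tails, total variation distance.

## I. Introduction

Computing resources are often operated by a party other than the one who pays for them. An operator may resell cycles of a dedicated server, and malware may consume cycles of a private machine. It is therefore natural to ask how much service can be diverted before the owner can tell.

The corresponding question for noisy channels is governed by a square-root law: order $\sqrt n$ bits can be sent covertly in $n$ channel uses [1]. The leading constants were found in [2], [3], and under a total variation constraint in [4]. The law can be broken when the warden is uncertain about the magnitude of the background, for instance because of a jammer with random power [5]. Square-root laws have also been established for packet insertion [6], for Poisson job insertion against a warden who sees one statistic per busy period [7], [8], and for covert control of finite Markov decision processes [9].

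The closest work is that of Jiang, Nain, and Towsley [10], who introduced the model studied here. Their main policy, called insert-at-end-of-busy-period (IEBP), inserts one job with a small probability whenever Willie's queue empties. It achieves order $\sqrt n$ when an associated Fisher information $C_0$ is finite. For exponential service with rates $\mu_1$ for Willie and $\mu_2$ for Alice, its throughput has order $\sqrt n$, $\sqrt{n/\log n}$, or $n^{\mu_2/\mu_1}$, according as $\mu_1$ is below, equal to, or above $2\mu_2$. Bounds for two further families of stationary policies are also given in [10]. Two questions are left open in [10, Sec. 5]:

- **Q1.** If $C_0<\infty$, can Alice covertly insert more than $O(\sqrt n)$ jobs?
- **Q2.** If $C_0=\infty$, how many jobs can she covertly insert?

The difficulty is that Alice sees everything Willie sees and can react to it. She can also place many jobs in front of a single job of Willie's, so bounding the number of altered observations does not bound her throughput.

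In this paper, we construct detectors that charge Alice for every job, regardless of when she inserts it or how she groups her jobs. Martingale analysis of tests against adaptive adversaries has been used before, e.g., in [11]. Tests built from exceedance counts, and non-Gaussian limits of likelihood ratios, come from sparse mixture detection [12], [13]. Our contributions are the following.

- We answer Q1. The answer is no if Willie's service time has finite variance, and yes for power-law tails of infinite variance (Theorem 3).
- We answer Q2 for a class of laws that contains all log-concave and phase-type laws for Willie (Theorem 4). In particular, no policy improves on the three orders found in [10].
- We find the exact constant for exponential service with $\mu_1\ge\mu_2$, together with a policy that attains it (Theorem 5).

Section II describes the model. Section III bounds Willie's detection performance from both sides, and Section IV derives the throughput. Examples and remaining questions appear in Section V, and Section VI concludes.

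## II. Queueing and System Models

### A. Queueing Model

We use the model of [10]. A single server, empty at time zero, serves jobs in first-in first-out (FIFO) order without preemption. Willie's jobs arrive as a Poisson process of rate $\lambda$. Their service times $\sigma_i$ are copies of a random variable $\sigma$ with density $g$, tail $\bar G$, and hazard rate $h=g/\bar G$. The load is $\rho=\lambda\mathbb E\sigma<1$. Alice's service times are copies of a positive random variable $Y$ with finite mean. All service times and the arrival process are independent, and no service time is known in advance.

A *policy* is any randomized rule by which Alice inserts jobs using all past arrivals and departures. It may depend on $n$, and it inserts finitely many jobs in each bounded time interval.

Willie sees the arrival and departure times $A_i,D_i$ of his own jobs. With $D_0=0$, he can compute the apparent service times
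$$S_i=D_i-\max(A_i,D_{i-1})\ge\sigma_i .$$
A *cycle* consists of an idle period, in which no job of Willie's is present, and the busy period of Willie's jobs that follows. His first job in a cycle is called an *opener*. He observes $n$ cycles, which contain $M\le\infty$ of his jobs. In Alice's absence, $S_i=\sigma_i$ and $\mathbb EM=n/(1-\rho)$.

Let $V$ be an independent exponential variable of rate $\lambda$, representing an idle period, and define
$$Z=(Y-V)^+,\qquad p=\Pr(Z>0)>0. \tag{1}$$
The quantity $C_0$ of [10] is the $\chi^2$-divergence of the law of $(V,\sigma+Z)$ from that of $(V,\sigma)$. We take it to be infinite if absolute continuity fails.

### B. Covertness and Throughput

Let $P_0$ and $P_1$ be the laws of Willie's record without and with Alice. His smallest sum of false alarm and missed detection probabilities is $1-\mathrm{TV}(P_0,P_1)$. A policy is *$\epsilon$-covert* if $\mathrm{TV}(P_0,P_1)\le\epsilon$.

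Let $N$ count Alice's jobs that enter service during the $n$ cycles. Fix $\epsilon,\eta>0$ with $\alpha=1-\epsilon-\eta>0$. The *covert throughput* is
$$T_n=\sup\{m:\ \text{some $\epsilon$-covert policy has }\Pr(N\ge m)\ge1-\eta\}. \tag{2}$$

**Remark 1.** In [10], throughput is measured by $\mathbb EN$. Under IEBP, $N$ is binomial, so its mean and quantiles agree to first order when the mean diverges. Over all policies the mean is degenerate, because Alice can flood the server with probability $\epsilon$ and otherwise do nothing. The same effect is noted in [9]. We therefore use (2). Our achievability results hold for the mean as well.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They depend on the model and on $\epsilon,\eta$, but not on $n$ or the policy. We write $\asymp$ for equality up to such constants. Logarithms are natural unless a base is shown.

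## III. Willie's Detection Performance

In this section, we first construct a detector that works against every policy. We then bound the performance of every detector against policies that act only in idle periods.

### A. A Detector Against All Policies

**Lemma 1.** *Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing, and put $\hat\phi=\min(\phi,1)$ and $H(w)=\mathbb Ee^{-\phi(\sigma+w)}$. Suppose that*
$$n\,\mathbb E[\hat\phi(\sigma)^2]\le(1-\rho)\alpha/6 \tag{3}$$
*and that, for some $\delta>0$,*
$$\mathbb EH(w+Z)\le e^{-\delta}H(w)\quad\text{for all }w\ge0. \tag{4}$$
*Then $T_n\le\delta^{-1}\big(3/2+\log(2/\alpha)\big)$.*

*Proof.* Put $a_1=\mathbb E\hat\phi(\sigma)$ and $a_2=\mathbb E[\hat\phi(\sigma)^2]$. Willie declares Alice absent on the event
$$\mathcal A=\Big\{M<\infty,\ \ Ma_2\le1,\ \ \sum_{i\le M}\big(\phi(S_i)-a_1\big)\le1\Big\}.$$

Without Alice, $M$ is a stopping time for $(\sigma_i)$ given the arrivals. Consider the three events $Ma_2>1$, $\max_{i\le M}\phi(\sigma_i)>1$, and $\sum_{i\le M}(\hat\phi(\sigma_i)-a_1)>1$. By Wald's identities and the Markov and Chebyshev inequalities, each has probability at most $a_2\mathbb EM\le\alpha/6$. Hence $P_0(\mathcal A)\ge1-\alpha/2$.

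Now fix a policy. When a job of Alice's starts service, its length and the time to Willie's next arrival are independent of each other and of the past. The portion of its service that follows this arrival is therefore a fresh copy of $Z$. A job of Willie's waits throughout that portion. Let $W_i$ be the sum of these portions over Alice's services between Willie's $(i-1)$th and $i$th services. Then $S_i\ge\sigma_i+W_i$.

List all services in the order in which they occur. Suppose the first $k$ consist of $i$ services for Willie and $l$ for Alice. Let $w$ be the sum of the portions since Willie's latest service, and define
$$Q_k=e^{\delta l}\,\frac{H(w)}{H(0)}\prod_{j\le i}\frac{e^{-\phi(\sigma_j+W_j)}}{H(0)},\qquad Q_0=1.$$
If the next service is Alice's, the conditional mean of $Q_{k+1}$ is at most $Q_k$ by (4). If it is Willie's, the factor $H(w)$ is replaced by $e^{-\phi(\sigma_{i+1}+w)}$, whose conditional mean is $H(w)$. Thus $(Q_k)$ is a nonnegative supermartingale, and Ville's inequality gives $\Pr(\sup_kQ_k\ge y)\le1/y$.

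Since $H(0)\le1-a_1+a_2/2$, we have $-\log H(0)\ge a_1-a_2/2$. At the end of cycle $n$, therefore,
$$\log Q_k\ge\delta N-\sum_{i\le M}\big(\phi(S_i)-a_1\big)-Ma_2/2 .$$
On $\mathcal A$ this is at least $\delta N-3/2$. If $\Pr(N\ge m)\ge1-\eta$, it follows that $P_1(\mathcal A)\le\eta+e^{3/2-\delta m}$. Covertness then requires $\alpha/2\le e^{3/2-\delta m}$, which is the claim. ∎

**Remark 2.** The proof remains valid if Alice also decides whose job is served next, provided that service is non-preemptive and Willie's jobs keep their order. The upper bounds in Theorems 3 and 4 hold against this stronger adversary.

### B. Policies That Act in Idle Periods

Suppose Alice uses the same rule independently in each cycle and inserts only during the idle period. Let $(V,S)$ be the idle length and the opener's apparent service time. Split the event that she inserts into a *good* part and a *bad* part. Let $b$ be the probability of the bad part. Assume that the law of $(V,S)$ restricted to the good part has a density $\ell$ with respect to the law of $(V,\sigma)$.

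**Lemma 2.** *For such a policy,*
$$\mathrm{TV}(P_0,P_1)\le nb+\tfrac12\Big(e^{\,n\mathbb E[\ell(V,\sigma)^2]}-1\Big)^{1/2}. \tag{5}$$

*Proof.* All of Alice's jobs precede the opener. The $n$ pairs $(V,S)$ are therefore i.i.d., and the conditional law of the rest of the record does not depend on her presence, as in [10, Sec. 4]. It suffices to compare the laws of these pairs.

On the bad part, replace $S$ by an independent copy of $\sigma$. This costs at most $nb$ in total variation. One modified pair has likelihood ratio $1+\ell(v,x)-\mathbb E\ell(v,\sigma)$, so its $\chi^2$-divergence is at most $\mathbb E[\ell(V,\sigma)^2]$. Finally, $1+\chi^2$ is multiplicative over independent pairs and $\mathrm{TV}\le\frac12\sqrt{\chi^2}$. ∎

## IV. Maximum Covert Throughput

### A. The Square-Root Law and Its Failure

If Willie's jobs have infinite variance, he is uncertain about his own total work on a scale larger than $\sqrt n$. Alice can exploit this uncertainty, much as a transmitter exploits an unknown jamming power in [5]. She inserts batches of random size that imitate his long jobs.

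**Theorem 3.**

*(a) If $\mathbb E\sigma^2<\infty$, then $T_n=O(\sqrt n)$. If also $C_0<\infty$, then $T_n\asymp\sqrt n$.*

*(b) Suppose that $g$ is bounded and $g(x)\asymp x^{-1-\beta}$ as $x\to\infty$. If $1<\beta<2$, then $T_n\asymp n^{1/\beta}$. If $\beta=2$ and $\mathbb EY^{1+\kappa}<\infty$ for some $\kappa\in(0,1]$, then $T_n\asymp\sqrt{n\log n}$.*

*Proof. Upper bounds.* Apply Lemma 1 with $\phi(x)=x/d$, where $d\ge1$. Condition (4) holds with
$$\delta=-\log\mathbb Ee^{-Z/d}\ge\mathbb E[1-e^{-Z}]/d .$$
In the three cases, $\mathbb E\min(\sigma^2/d^2,1)$ is $O(d^{-2})$, $O(d^{-\beta})$, and $O(d^{-2}\log d)$. Hence (3) holds with $d=C\sqrt n$, $Cn^{1/\beta}$, and $C\sqrt{n\log n}$, respectively.

*Lower bound in (a).* This is due to [10]. IEBP with insertion probability $q$ has $b=0$ and $\mathbb E\ell^2=q^2(1+C_0)$, so $q=c/\sqrt n$ is covert.

*Lower bounds in (b).* At the start of each idle period, Alice inserts $K$ jobs, where
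$$\Pr(K=k)=\theta k^{-\beta},\qquad k_0\le k\le k_1,$$
and $K=0$ otherwise. Write $y=\mathbb EY$, and let $\Sigma_k$ be the total length of $k$ of her jobs. Call a batch of size $k$ good if
$$|\Sigma_k-ky|\le ky/2,\qquad \sigma\le ky/2,\qquad V\le ky/4 .$$
In that case $S=\sigma+\Sigma_k-V\in[ky/4,2ky]$.

The expected number of the partial sums $\Sigma_k$ in a unit interval is bounded uniformly over intervals. Also, $\sum_{j\ge0}\sup_{[j,j+1]}g<\infty$. Hence $\sup_t\sum_k\mathbb Eg(t-\Sigma_k)<\infty$. Given $V=v$, the density of $S$ on the good part is therefore at most
$$C\theta x^{-\beta}\sum_k\mathbb Eg(x+v-\Sigma_k)\le C\theta x^{-\beta},$$
and it vanishes outside $[k_0y/4,2k_1y]$. For large $k_0$, this gives $\ell(v,x)\le C\theta x$ and
$$n\mathbb E\ell^2\le Cn\theta^2\int_{k_0y/4}^{2k_1y}x^{1-\beta}\,dx. \tag{6}$$

*Case I: $\beta<2$.* Take $k_0=\lceil an^{1/\beta}\rceil$ and $k_1=2k_0$. Choose $\theta\asymp k_0^{\beta-1}/n$ so that $n\Pr(K>0)=\log(1/\eta)$. Then $N\ge k_0$ with probability at least $1-\eta$. The law of large numbers gives $nb\to0$, and (6) is at most $Ca^\beta$ for large $n$. By Lemma 2, the policy is covert for a small constant $a$.

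*Case II: $\beta=2$.* Take $k_0=\lceil n^{1/(2+2\kappa)}\rceil$, $k_1=\lfloor\sqrt n\rfloor$, and $\theta=a/\sqrt{n\log n}$. The von Bahr–Esseen inequality [14] states that $\mathbb E|\sum X_j|^s\le2\sum\mathbb E|X_j|^s$ for independent centered variables and $1\le s\le2$. With Markov's inequality, it shows that a batch of size $k$ is bad with probability at most $Ck^{-\kappa}$. Thus $nb\le Cn\theta k_0^{-1-\kappa}\to0$, while (6) is at most $Ca^2$. The policy is again covert for small $a$. Moreover,
$$\mathbb EN\asymp a\sqrt{n\log n},\qquad \operatorname{Var}N\le n\theta k_1=o\big((\mathbb EN)^2\big).$$
Chebyshev's inequality completes the proof. ∎

**Remark 3.** If $\bar G(x)=(1+x)^{-\beta}$ and $Y$ is exponential, the likelihood ratio defining $C_0$ is bounded, so $C_0<\infty$. For $\beta\le2$, part (b) then gives a positive answer to Q1. The exponent $1/\beta$ approaches one as $\beta\downarrow1$.

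### B. Throughput With Infinite Fisher Information

Let $t_j$ be the smallest $t\ge0$ with $\bar G(t)=2^{-j}$, and let $\bar F(t)=\Pr(\sigma+Z>t)$. With $J=\lceil\log_2n\rceil$, define the *truncated Fisher information*
$$I_n=\sum_{j=0}^J2^j\bar F(t_j)^2,\qquad 1\le I_n\le4n. \tag{7}$$
We use two regularity conditions.

**(A1)** There are $\kappa>0$ and $x_0>0$, with $\bar G(x_0)>0$, such that $g(y)\le C(x/y)^{3+\kappa}g(x)$ for all $y\ge x\ge x_0$.

**(A2)** Uniformly in $s\ge0$, the hazard rate of $\sigma+(Y-s)^+$ is at most $Ch(x)$ at almost every $x$ with $\bar G(x)>0$.

Section V-A shows that both hold, for every $Y$, when $g$ is log-concave or of phase type.

**Theorem 4.** *Under (A1), $T_n=O(\sqrt{n/I_n})$. Under (A1) and (A2),*
$$T_n+1\asymp\sqrt{n/I_n}. \tag{8}$$

*Proof. Upper bound.* Integrating (A1) gives
$$\bar G(y)\le C(x/y)^{2+\kappa}\bar G(x),\qquad y\ge x\ge x_0. \tag{9}$$
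In particular, $\mathbb E\sigma^2<\infty$. Fix $j_0$ with $2^{-j_0}<\bar G(x_0)$, write $t_\circ=t_{j_0}$, and let
$$\psi(t)=\Pr(t-Z<\sigma\le t)=\bar F(t)-\bar G(t).$$
We claim that
$$\psi(t)\le C\psi(t'),\qquad t_\circ\le t'\le t. \tag{10}$$
To see this, condition on $Z=z$. If $t'-z\ge x_0$, compare the two integrals of $g$ using (A1). Otherwise, $\Pr(t'-z<\sigma\le t')\ge\Pr(x_0<\sigma\le t_\circ)$, which is a positive constant.

Put $\psi_j=\psi(t_j)$ and $I=\sum_{j=j_0}^J2^j\psi_j^2$, so that $I_n\le C+2I$. If $I\le1$, Theorem 3(a) gives the result. Assume $I>1$ and set $m=\sqrt{n/I}\ge1/2$. It suffices to prove $T_n\le Cm$.

Choose $j_*\in[j_0,J]$ so that the terms with $j\le j_*$, and those with $j\ge j_*$, each contribute at least $I/2$. Write $t_*=t_{j_*}$ and define
$$\phi_1(x)=\frac mn\sum_{j=j_*}^J2^j\psi_j\mathbf 1\{x>t_j\},\qquad \phi_2(x)=\frac{(x-t_*)^+}{m}.$$
We apply Lemma 1 to $\phi=\theta(\phi_1+\phi_2)$, where $\theta\le1$ is a small constant. The first term detects isolated jobs and the second detects batches.

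We first verify (3). The Cauchy–Schwarz inequality gives $\phi_1\le2$. Since $\sum_{d\in\mathbb Z}2^{-|d|/2}<6$,
$$\mathbb E\phi_1(\sigma)^2=\frac{m^2}{n^2}\sum_{j,k}2^{-|j-k|/2}(2^{j/2}\psi_j)(2^{k/2}\psi_k)\le\frac6n .$$
For $j_0\le j\le j_*$, Markov's inequality gives $\psi_j\le C/t_j$, and (9) gives $t_*/t_j\le C2^{(j_*-j)/(2+\kappa)}$. Therefore
$$\frac I2\le\frac{C2^{j_*}}{t_*^2}\sum_{j\le j_*}2^{-(j_*-j)\kappa/(2+\kappa)}\le\frac{C2^{j_*}}{t_*^2}.$$
Using (9) once more,
$$\mathbb E\phi_2(\sigma)^2\le\frac{Ct_*^22^{-j_*}}{m^2}\le\frac Cn. \tag{11}$$
Thus (3) holds for small $\theta$. Since $2^{-J}\phi_2(t_J)^2\le\mathbb E\phi_2(\sigma)^2$, (11) also shows that $\phi(t_J)\le C$.

To verify (4) with $\delta=c/m$, we show that $H(w)-\mathbb EH(w+Z)\ge(c/m)H(w)$.

*Case I: $w<t_*-t_\circ$.* Adding $Z$ to $\sigma+w$ can increase $\phi_1$ only if $\sigma+w\le t_J$, and then $e^{-\phi(\sigma+w)}\ge c$. The increase is at most 2. Hence
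$$H(w)-\mathbb EH(w+Z)\ge c\,\frac mn\sum_{j=j_*}^J2^j\psi_j\,\psi(t_j-w)\ge c\,\frac{mI}{n}=\frac cm,$$
where (10) applies because $t_j-w>t_\circ$. This suffices because $H(w)\le1$.

*Case II: $w\ge t_*-t_\circ$.* The event $t_\circ<\sigma\le t_{j_0+1}$ has probability $2^{-j_0-1}$. On this event, adding $Z$ to $\sigma+w$ increases $\phi$ by at least $\theta Z/m$, and $\phi(\sigma+w)\le\theta\phi_2(w)+C$. Hence
$$H(w)-\mathbb EH(w+Z)\ge c\,e^{-\theta\phi_2(w)}\,\mathbb E[1-e^{-\theta Z/m}]\ge\frac cmH(w).$$
Lemma 1 now yields $T_n\le Cm$.

*Lower bound.* In each cycle, with probability $q$, Alice draws a delay uniformly from $[0,1]$. She inserts one job that long after the idle period starts, provided that it has not ended. Call the insertion bad if $S>t_J$.

Let $f_s$ and $\bar F_s$ be the density and tail of $\sigma+(Y-s)^+$. The tail is nonincreasing in $s$, and $\bar F=\int_0^\infty\lambda e^{-\lambda s}\bar F_s\,ds$. For every idle length $v$, therefore,
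$$\int_{(v-1)^+}^v\bar F_s(t)\,ds\le\int_0^1\bar F_s(t)\,ds\le C\bar F(t). \tag{12}$$
For $x\in(t_j,t_{j+1}]$, (A2) gives $f_s(x)\le C2^{j+1}\bar F_s(t_j)g(x)$. By (12), $\ell(v,x)\le Cq2^j\bar F(t_j)$ on this interval. Consequently,
$$\mathbb E\ell^2\le Cq^2I_n,\qquad b\le Cq\bar F(t_J)\le Cq\sqrt{I_n/n}.$$
By Lemma 2, $q=c/\sqrt{nI_n}$ is covert. The count $N$ is binomial with mean of order $\sqrt{n/I_n}$. When this mean exceeds a large constant, Chebyshev's inequality gives the lower bound. Otherwise the bound follows from $T_n+1\ge1$. ∎

### C. Exact Constants for Exponential Service

Let $\sigma$ and $Y$ be exponential with rates $\mu_1$ and $\mu_2$, so that $p=\lambda/(\lambda+\mu_2)$. With $\Phi$ the standard normal distribution function, put
$$r=\frac{\mu_1}{\mu_2},\qquad B_a=p^{-a}+\frac{\rho}{1-\rho},\qquad z_\epsilon=2\Phi^{-1}\Big(\frac{1+\epsilon}2\Big).$$
For $r>2$, let $\Pi_s$ be the law of the Poisson process on $\mathbb R$ with intensity $e^{-x}+(s/r)e^{-x/r}$. Define
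$$\Psi(s)=\mathrm{TV}(\Pi_0,\Pi_s),\qquad s_\epsilon=\sup\{s:\Psi(s)<\epsilon\}.$$
Lemma 6 in the Appendix shows that $\Psi$ is strictly increasing and that $0<s_\epsilon<\infty$.

**Theorem 5.** *For $r\ge1$, let*
$$\tau_n=\begin{cases}z_\epsilon\sqrt{(2-r)B_2\,n/r},&1\le r<2,\\[2pt] z_\epsilon\sqrt{B_2\,n/\log n},&r=2,\\[2pt] s_\epsilon(1-1/r)(B_r\,n)^{1/r},&r>2.\end{cases} \tag{13}$$
*Then $\liminf_nT_n/\tau_n\ge1$ for every $\eta$, and $\lim_{\eta\downarrow0}\limsup_nT_n/\tau_n=1$.*

*Proof.* Choose the time unit so that $\mu_1=1$, and put $\gamma=1-1/r$. The likelihood ratio of $\sigma+Y$ with respect to $\sigma$ is
$$L(x)=\frac{e^{\gamma x}-1}{r-1},$$
read as $L(x)=x$ when $r=1$. It is convex with $L(0)=0$, and hence superadditive. Moreover,
$$L(x+w)-L(x)=e^{\gamma x}L(w),\qquad \mathbb Ee^{\gamma\sigma}=r. \tag{14}$$

Give Willie's job $i$ the weight $\omega_i=1/p$ if it is an opener and $\omega_i=1$ otherwise. Let $K_i$ be the number of Alice's jobs ahead of it at time $\max(A_i,D_{i-1})$. Given the history up to that time, $S_i=\sigma_i+\Delta_i$, where $\Delta_i$ is a sum of $K_i$ fresh copies of $Y$. We may therefore read the $\sigma_i$ from two independent i.i.d. lists, one for openers and one for the other jobs. We may read the copies of $Y$ from two further lists in the same way.

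We first relate the weights to Alice's throughput. Let $N'$ count her services that begin in idle periods, and let $N''$ count those among them that are still running at Willie's next arrival. Then $N=N'-N''+\sum_{i\le M}K_i$, so
$$\sum_{i\le M}\omega_iK_i\ge N-N'+N''/p .$$
Each of the $N'$ services is counted in $N''$ with conditional probability $p$. Let $m\to\infty$. By the law of large numbers, outside an event of probability $o(1)$, uniformly over policies,
$$M<\infty,\ N\ge m\quad\Longrightarrow\quad\sum_{i\le M}\omega_iK_i\ge(1-o(1))m. \tag{15}$$
Let $\mathcal C=\{|M-n/(1-\rho)|\le n^{2/3}\}$. The number of jobs in an M/M/1 busy period has finite variance, so $P_0(\mathcal C)\to1$.

*The policy.* For a target $m$, put $r'=\max(r,2)$ and
$$q_i=\frac{m\,\omega_i^{r'-1}}{B_{r'}\,n}. \tag{16}$$
Write $q^+$ for its value at openers and $q^-\le q^+$ for its value at other jobs. At time $A_{i-1}$, with $A_0=0$, Alice draws $U_i$ uniformly from $[0,1]$.

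- If $U_i<q^-$, she becomes active immediately.
- If $q^-\le U_i<q^+$, she becomes active at $D_{i-1}$, provided that job $i$ has not arrived.
- While active, she keeps exactly one job behind job $i-1$, replacing it whenever it completes. The activity ends at $A_i$.

Thus $K_i=\mathbf 1\{U_i<q_i\}$, and an activation yields $\omega_i$ jobs on average. For the targets below and large $n$, the queue is stable. Its busy periods contain stochastically at least as many of Willie's jobs as without Alice. The law of large numbers therefore gives
$$N\ge(1-o_P(1))\,n\Big(\frac{q^+}p+\frac{\rho q^-}{1-\rho}\Big)=(1-o_P(1))m .$$
The likelihood ratio of Willie's record is
$$\mathcal L=\prod_{i\le M}(1+\xi_i),\qquad \xi_i=q_i\big(L(S_i)-1\big), \tag{17}$$
and $\mathrm{TV}(P_0,P_1)=\mathbb E_0(1-\mathcal L)^+$.

*Case I: $r\le2$.* Put $v_n=r/(2-r)$ if $r<2$ and $v_n=\log n$ if $r=2$. Take $m=z\sqrt{B_2n/v_n}$ with $z>0$ fixed.

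For $r<2$, we have $\operatorname{Var}L(\sigma)=v_n$ and $\mathbb EL(Y)=v_n/r$. For $r=2$, we have $\Pr(L(\sigma)>y)=(1+y)^{-2}$ and $\Pr(L(Y)>y)=(1+y)^{-1}$. The central limit theorem and the weak law, in their truncated forms when $r=2$ [15], give for $k\asymp n$
$$\frac{\sum_{l\le k}(L(\sigma_l)-1)}{\sqrt{kv_n}}\Rightarrow\mathcal N(0,1),\qquad \frac{\sum_{l\le k}(L(\sigma_l)-1)^2}{kv_n}\xrightarrow{P}1. \tag{18}$$
They also give, uniformly in $k\le m$,
$$\sum_{l\le k}L(Y_l)=(k+o_P(m))\,v_n/r. \tag{19}$$

Let $\Lambda_0=\sum_{i\le M}q_i(L(\sigma_i)-1)$. Let $\Lambda_*$ be the same sum over exactly $n$ entries of the opener list and $\lfloor n\rho/(1-\rho)\rfloor$ entries of the other list. By (18), $\Lambda_*\Rightarrow\mathcal N(0,z^2)$. On $\mathcal C$, Doob's inequality and [14], with exponent $3/2$, give $\Lambda_0-\Lambda_*=O_P(q^-n^{4/9})=o_P(1)$ under every policy.

For achievability, under $P_0$ we have $\sum\xi_i\Rightarrow\mathcal N(0,z^2)$ and $\sum\xi_i^2\to z^2$ in probability. A union bound gives $\max|\xi_i|\to0$ in probability. Hence $\log\mathcal L\Rightarrow\mathcal N(-z^2/2,z^2)$, and
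$$\mathrm{TV}(P_0,P_1)\to2\Phi(z/2)-1 .$$
This is less than $\epsilon$ for every $z<z_\epsilon$.

For the converse, choose $\nu_n\downarrow0$ so that $P_0(\max_iq_iL(S_i)\le\nu_n)\to1$. Willie declares Alice absent if $\mathcal C$ holds, $\max_iq_iL(S_i)\le\nu_n$, and $\sum\xi_i\le z^2/2$. Under $P_0$ this has probability $\Phi(z/2)+o(1)$.

Consider any policy with $\Pr(N\ge m)\ge1-\eta$, and put $d_i=q_iL(\Delta_i)$. By (14),
$$\sum_{i\le M}\xi_i=\Lambda_0+\sum_{i\le M}d_ie^{\gamma\sigma_i}.$$
Superadditivity, (15), and (19) show that $\sum d_i\ge z^2/r-o_P(1)$ on $\mathcal C\cap\{N\ge m\}$.

Each $d_i$ is determined before $\sigma_i$ is revealed. For fixed $u>0$, (14) provides numbers $r_n\to r$ such that $\mathbb E\exp(-ud\,e^{\gamma\sigma})\le e^{-udr_n}$ for $0\le d\le\nu_n$. The products of $\exp(-ud_i(e^{\gamma\sigma_i}-r_n))$ over indices with $d_i\le\nu_n$ thus form a supermartingale. Summing over those indices,
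$$\sum d_ie^{\gamma\sigma_i}\ge r_n\sum d_i-\zeta$$
except with probability $e^{-u\zeta}$. When Willie declares Alice absent, every $d_i$ is at most $\nu_n$. Letting $n\to\infty$, then $u\to\infty$, and then $\zeta\downarrow0$, we find that he does so with limiting probability at most $\eta+\Phi(-z/2)$. Covertness along any subsequence therefore forces $2\Phi(z/2)-1\le\epsilon+\eta$. This proves Case I.

*Case II: $r>2$.* Take $m=\gamma s(B_rn)^{1/r}$ with $s>0$ fixed, and put
$$u_i=\log(B_rn/\omega_i^r),\qquad X_i=S_i-u_i .$$
Substitution in (17) gives $\xi_i=(s/r)e^{\gamma X_i}-q_i/\gamma$.

Fix $R>0$. Under $P_0$ we have $\sum_{i\le M}e^{-u_i}\to1$ in probability. By the Poisson approximation to the binomial, the points $X_i>-R$ converge in total variation to the restriction of $\Pi_0$ to $(-R,\infty)$. On that interval, the likelihood ratio of $\Pi_s$ with respect to $\Pi_0$ is
$$\mathcal L_R=\exp(-se^{R/r})\prod_{X_i>-R}\Big(1+\frac sre^{\gamma X_i}\Big).$$
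Let $\Psi_R(s)$ be the distance between the two restrictions. It increases to $\Psi(s)$ as $R\to\infty$.

For achievability, consider the terms $\xi_i\mathbf 1\{X_i\le-R\}$ under $P_0$. Each $\xi_i$ has conditional mean zero, so the conditional means of these terms sum to $-se^{R/r}+o_P(1)$. On $\mathcal C$, their conditional second moments sum to at most $Ce^{-(2\gamma-1)R}+o(1)$, where $\gamma>1/2$. Also, $|\log(1+\xi)-\xi|\le\xi^2$ for $\xi\ge-1/2$. It follows that $\log\mathcal L-\log\mathcal L_R\to0$ in probability as $n\to\infty$ and then $R\to\infty$. Hence $\mathrm{TV}(P_0,P_1)\to\Psi(s)$, which is less than $\epsilon$ for $s<s_\epsilon$.

For the converse, Willie declares Alice absent if $\mathcal C$ holds, $\max_iS_i\le2\log n$, and $\mathcal L_R\le1$. Under $P_0$ this has probability $\Pi_0(\mathcal L_R\le1)+o(1)$. Fix $\zeta>0$ and a policy with $\Pr(N\ge(1+2\zeta)m)\ge1-\eta$.

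A sum of $k$ copies of $Y$ is below $2\log n$ with probability at most $n^22^{-k}$. Up to probability $o(1)$, Willie's declaration therefore implies that all $K_i\le\log^2n$. For such $K_i\ge1$, uniformly in $x\ge-R$,
$$\Pr(X_i>x\mid\text{history})\ge(1-o(1))\frac{K_ie^{-(u_i+x)/r}}{\gamma}=(1-o(1))\frac{\omega_iK_i}{m}\,se^{-x/r}. \tag{20}$$
To obtain (20), bound $\Delta_i$ below by its largest summand, restrict to $\sigma_i\le\log\log n$, and use $\mathbb Ee^{\sigma/r}=1/\gamma$.

Let $\Xi$ be a Poisson process on $[0,\infty)\times(-R,\infty)$ with intensity $dy\,(s/r)e^{-x/r}dx$. We generate the queue job by job. Each job with $1\le K_i\le\log^2n$ receives the next unused $y$-interval of length $\omega_iK_i/((1+\zeta)m)$, until these intervals cover $[0,1]$. The part of $\Xi$ above such an interval is independent of the history. By (20), for large $n$ we can couple $X_i$ to be at least the largest $x$-coordinate in that part, if there is one. All other jobs read $\sigma_i$ from the two lists, independently of $\Xi$.

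Suppose that $N\ge(1+2\zeta)m$ and Willie's first two conditions hold. Up to probability $o(1)$, three facts follow.

1. By (15), the intervals cover $[0,1]$.
2. Their lengths tend to zero uniformly, so none contains two points of $\Xi$.
3. Only $O(m)=o(n)$ jobs receive an interval. The other jobs therefore use at least $n-o(n)$ and $n\rho/(1-\rho)-o(n)$ initial entries of the two lists.

The values $\sigma_i-u_i>-R$ from these initial entries converge in total variation to the restriction of $\Pi_0$, independently of $\Xi$. Together with the points of $\Xi$ above $[0,1]$, they form a configuration whose law converges to the restriction of $\Pi_s$. Willie's configuration is obtained from it by raising points and adding points. Neither operation decreases $\mathcal L_R$.

Willie therefore declares Alice absent with probability at most $\eta+\Pi_s(\mathcal L_R\le1)+o(1)$. Covertness forces $\Psi_R(s)\le\epsilon+\eta$ for every $R$, and hence $\Psi(s)\le\epsilon+\eta$. For $s>s_\epsilon$, Lemma 6 shows that this fails when $\eta$ is small. Since $\zeta$ is arbitrary, the proof is complete. ∎

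## V. Examples, Discussions, and Future Directions

### A. Service Laws Covered by Theorem 4

Suppose that $g$ is within constant factors of a log-concave density. Such a density is unimodal, and it either has bounded support or eventually decreases at an exponential rate or faster. This gives (A1). Its hazard rate is nondecreasing, so $g(x-w)\le Ch(x)\bar G(x-w)$ for all $w\ge0$. Averaging over $w=(Y-s)^+$ gives (A2) for every $Y$.

A phase-type density is positive on $(0,\infty)$, and its Laplace transform is rational with a unique pole of largest real part [16]. It is therefore comparable to $x^a(1+x)^{a'-a}e^{-\vartheta x}$ for some $a,a'\ge0$ and $\vartheta>0$. This function is log-concave. In particular, the exponential, hyperexponential, and Erlang laws of [10] are covered.

Now let $\bar G(x)=(1+x)^{-\beta}$ and $\Pr(Y>y)=(1+y)^{-\beta'}$, with $\beta,\beta'>1$. We call these Pareto laws. Condition (A1) holds if $\beta>2$. For (A2), split the convolution defining $f_s(x)$ according to which summand exceeds $x/2$. That summand has hazard rate at most $C/(1+x)$, so $f_s(x)\le C\bar F_s(x)/(1+x)$, as required.

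Evaluating (7), and using Theorem 3 when $\beta\le2$, gives Table I.

**Table I.** Order of the covert throughput over all causal policies.

| Willie | Alice | Regime | Order of $T_n$ |
|---|---|---|---|
| Exponential | Exponential | $\mu_1<2\mu_2$ | $\sqrt n$ |
| Exponential | Exponential | $\mu_1=2\mu_2$ | $\sqrt{n/\log n}$ |
| Exponential | Exponential | $\mu_1>2\mu_2$ | $n^{\mu_2/\mu_1}$ |
| Exponential | Pareto | all $\beta'>1$ | $(\log n)^{\beta'}$ |
| Pareto | Pareto | $\beta<2$ | $n^{1/\beta}$ |
| Pareto | Pareto | $\beta=2$ | $\sqrt{n\log n}$ |
| Pareto | Pareto | $2<\beta<2\beta'$ | $\sqrt n$ |
| Pareto | Pareto | $\beta=2\beta'$ | $\sqrt{n/\log n}$ |
| Pareto | Pareto | $\beta>2\beta'$ | $n^{\beta'/\beta}$ |

### B. Comparison With the IEBP Policy

Consider exponential service with $1\le r<2$. Under IEBP, one cycle has likelihood ratio $1+qe^{-\mu_2V}(L(S)-1)$, so
$$C_0=\frac{\lambda}{\lambda+2\mu_2}\cdot\frac r{2-r}.$$
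The expansion of $\log\mathcal L$ in Case I shows that its throughput is asymptotic to $z_\epsilon\sqrt{n/C_0}$. The policy of Theorem 5 improves on this by the factor
$$\left(\frac{(1+\mu_2/\lambda)^2+\rho/(1-\rho)}{1+2\mu_2/\lambda}\right)^{1/2}>1 .$$
For $\mu_1=\mu_2$, the factor is about $2.40$, $1.41$, and $2.04$ at loads $0.1$, $0.5$, and $0.9$. It diverges in both light and heavy traffic.

### C. Future Directions

Two cases are not settled here. First, Theorem 4 requires regularity, so Q2 remains open for irregular laws outside Theorems 3(b) and 4, such as densities concentrated on sparse narrow peaks. Second, for exponential service with $\mu_1<\mu_2$, we determine the order $\sqrt n$ but not the constant. In that range $L$ is concave, so the superadditivity used in Theorem 5 is lost.

## VI. Conclusions

We studied covert cycle stealing over all causal insertion policies. The throughput is $O(\sqrt n)$ whenever Willie's service time has finite variance, while batches of random size exceed this order for power-law tails of infinite variance. For log-concave and phase-type laws, the optimal order is $\sqrt{n/I_n}$ whether or not the Fisher information is finite. For exponential service with $\mu_1\ge\mu_2$, we found the leading constant below, at, and above the phase transition.

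## Appendix: A Lemma on the Poisson Limit

**Lemma 6.** *For $r>2$, the function $\Psi$ is strictly increasing on $(0,\infty)$, with limits $0$ at zero and $1$ at infinity.*

*Proof.* Poisson laws with positive intensities $f_0,f_1$ have Hellinger affinity $\exp(-\frac12\int(\sqrt{f_0}-\sqrt{f_1})^2)$. They are mutually absolutely continuous when this integral is finite [17]. For $\Pi_0$ and $\Pi_s$ it is finite because $r>2$. Shifting $x$ by $(\log s)/\gamma$ shows that it is a positive multiple of $s^{1/\gamma}$. This gives both limits.

Fix $s$. The ratios $\mathcal L_R$ converge to $d\Pi_s/d\Pi_0\in(0,\infty)$ almost surely under both laws. For $\mathcal E=\{\liminf_R\mathcal L_R>1\}$, we thus have $\Psi(s)=\Pi_s(\mathcal E)-\Pi_0(\mathcal E)$ and $\Pi_s(\mathcal E)<1$.

For $s'>s$, a sample of $\Pi_{s'}$ is a sample of $\Pi_s$ with independent extra points. Their maximum $x_*$ has unbounded support. For large $R$, the extra points multiply $\mathcal L_R$ by at least $1+(s/r)e^{\gamma x_*}$. Hence $\Pi_{s'}(\mathcal E)>\Pi_s(\mathcal E)$, and so $\Psi(s')>\Psi(s)$. ∎
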